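\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Pone}{\mathbf P^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Int}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Linear Shears and the Oka Property of Complex Six-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Guo, Kusakabe and Xie showed that the threefolds in Alp\"oge's family of
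complex six-spheres are Oka, that they stay Oka when either multiple fibre is
removed, and that the family projection is an Oka map. We give a short proof of
this theorem. The fibrewise exponential dominates each threefold away from its
special fibres, and an induction based on one linear shear turns this
domination into convex approximation. A logarithmic vector field gives the
relative statement. The proof needs no elliptic surfaces or conic bands and
does not invoke the analytic extension theorem. It also covers the deletion and
blow-up of finite sets and of curves in the fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Oka theory asks which complex manifolds receive as many holomorphic maps from
Stein spaces as topology allows. A manifold $M$ is \emph{Oka} if every map to
$M$ that is holomorphic near a compact convex set $K\subset\C^m$ is a uniform
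limit on $K$ of entire maps $\C^m\to M$. By Forstneri\v c's theorem, this
condition is equivalent to the parametric Oka property with approximation and
interpolation, or POPAI \cite[Section~5.4]{ForstnericBook}. A holomorphic
submersion is an \emph{Oka map} if it is a Serre fibration and has POPAI for
liftings \cite{KusakabeMaps}.

Alp\"oge's complex six-sphere \cite{Alpoge} is fibred over $\Pone$ by complex
two-tori. One of its periods contains a free constant $a$, which ranges over a
half-plane $\cA$. For each disc $\Delta\Subset\cA$, the resulting compact
threefolds $X_a$ form a holomorphic family $\pi_\Delta:\fX_\Delta\to\Delta$
\cite[Section~2]{DGKX}. The fibration $f_a:X_a\to\Pone$ has multiple fibres
$3S_{1,a}$ and $4S_{2,a}$ over $0$ and $1$, and a normal-crossing fibre over
$\infty$. Our purpose is to give a simpler proof of the following result of Du,
Guo, Kusakabe and Xie \cite[Theorem~1.1]{DGKX}.

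\begin{theorem}\label{thm:main}
The manifolds $X_a$, $X_a\setminus S_{1,a}$ and $X_a\setminus S_{2,a}$ are Oka
for all $a\in\cA$, and $\pi_\Delta$ is an Oka map for all discs
$\Delta\Subset\cA$.
\end{theorem}

The proof in \cite{DGKX} constructs conic bands in cyclic covers, identifies
their bases with explicit elliptic surfaces, and then applies the analytic
extension theorem of An, Du, Guo, Wang and Xie \cite[Theorem~1.9]{LAP}.
Chen~\cite{Chen} independently proved that $X_a$ is Oka, using sprays on
explicit surfaces and on small resolutions of nodal suspensions. A general
theorem on torus fibrations with a section is given in
\cite[Theorem~7.1]{Ubiquitous}.

We use much less of the geometry. Removing \emph{both} multiple fibres leaves
the base $\C^*$, and over this base the fibrewise exponential is a local
biholomorphism $\C^*\times\C^2\to X_a$ that covers every regular fibre. This
way of dominating a torus fibration goes back to Buzzard and
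Lu~\cite{BuzzardLu}. The absolute assertions then follow from the next
criterion, which we prove in full. An $n$-dimensional manifold $M$ is
\emph{dominable at} $p$ if some entire map $\C^n\to M$ is locally biholomorphic
at a preimage of $p$.

\begin{theorem}\label{thm:criterion}
Let $M$ be a connected complex manifold and $Z\subsetneq M$ a closed analytic
subset. If $M$ is dominable at every point outside $Z$, then $M$ is Oka.
\end{theorem}

This statement is a special case of \cite[Theorems~1.8 and~1.9]{LAP}, whose
proof builds on OpenAI's proof that K3 surfaces are Oka \cite{OpenAI}. Our
contribution is a proof of about three pages. From those two works we keep the
order of the steps: extension in one variable with passive parameters, then
polydiscs, then convex sets. We also keep the division of a planar ring by
spokes and sectors; compare the work of Alarc\'on and Forstneri\v c on Oka-1
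manifolds \cite{AF}. The use of Runge's theorem to pass between two maps across
a collar comes from Kusakabe \cite{KusakabeLocalization} and from the two-strip
argument of \cite{OpenAI}.

The simplification lies in the passage to polydiscs, for which
\cite{OpenAI,LAP} construct polynomial source coordinates with thin boundary
fibres. We use instead the substitution
\[
 z=\omega+s+cu
\]
and treat its \emph{slope} $c$ as one more small passive parameter. An
induction on the dimension then supplies both the horizontal and the slanted
directions, with a common width. There are two further savings. Contracting
convex slices along the spokes removes the need for estimates on real faces,
and the set $Z$ is avoided by a generic choice of one radius, with no separate
propagation theorem.

For the relative assertion we follow \cite{DGKX} in trivializing a covering of
the family with one multiple fibre removed. Here the trivialization is the flow
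of an explicit vector field, so root base changes and \v Cech cocycles are not
needed.

A small change in the exponential map gives the second main theorem of
\cite{DGKX}, which is the case of a finite set in the following statement.

\begin{theorem}\label{thm:modifications}
Let $C\subset X_a$ be a closed analytic subset of dimension at most one that
lies in finitely many fibres of $f_a$. Then $X_a\setminus C$ is Oka. If $C$ is
smooth, then $\Bl_CX_a$ is Oka.
\end{theorem}

From \cite{DGKX} we take only the construction of the family, recalled in
Section~\ref{sec:family}. Section~\ref{sec:criterion} proves
Theorem~\ref{thm:criterion} from classical approximation and Stein theory and
Forstneri\v c's splitting lemma. Section~\ref{sec:oka} proves
Theorem~\ref{thm:main}, using Kusakabe's characterization and localization of
Oka maps for the relative part. Section~\ref{sec:modifications} proves
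Theorem~\ref{thm:modifications}.

\section{The period family and its fillings}\label{sec:family}

We recall the definition of $\fX_\Delta$ from \cite{Alpoge} and
\cite[Section~2]{DGKX}. Let $b$ be the affine coordinate on $B=\Pone$, and put
\[
 p_1=0,\qquad p_2=1,\qquad p_0=\infty,\qquad
 B^\circ=B\setminus\{p_0,p_1,p_2\}.
\]
The $(3,4,\infty)$ triangle group $\Gamma=\langle g_1,g_2\rangle$ acts on a
half-plane $U$. Deleting the elliptic fixed points gives a covering
$U^\circ\to B^\circ$ with deck group $\Gamma$. Write
$\gamma:\Lambda=\Z^4\to\Z$ for the first coordinate and $e_2=(0,1)^t$. The
period matrix is
\begin{equation}\label{eq:period}
 \Omega_a=\begin{pmatrix}6\mu&\tau&1&0\\ \beta_0+a&\mu&0&1\end{pmatrix}
 =\Omega_0+a\,e_2\gamma,
\end{equation}
where $\tau,\mu,\beta_0$ are holomorphic on $U$. The group acts on the fibre
coordinate $\zeta\in\C^2$ by the cocycle $R_g(z)$ generated by
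\[
 R_{g_1}=\begin{pmatrix}-1/\tau&0\\(1-\mu)/\tau&1\end{pmatrix},\qquad
 R_{g_2}=\begin{pmatrix}1/\tau&0\\-\mu/\tau&1\end{pmatrix}.
\]
In particular, $R_g$ is independent of $a$ and $R_ge_2=e_2$. Fix small disjoint
discs $D_k\ni p_k$. The space $\fX_\Delta$ and its map
$\mathfrak f:\fX_\Delta\to B\times\Delta$ are assembled from the following
quotients by free, properly discontinuous actions.

\emph{The core.} Over $B^\circ$, divide $U^\circ\times\C^2\times\Delta$ by
\begin{equation}\label{eq:core}
 (z,\zeta,a)\longmapsto\bigl(gz,\ R_g(z)\zeta+\Omega_a(gz)\lambda,\ a\bigr),
 \qquad g\in\Gamma,\quad\lambda\in\Lambda.
\end{equation}

\emph{The finite fillings.} Let $k\in\{1,2\}$ and $(m_1,m_2)=(3,4)$. A disc
$\widetilde D_k\subset U$ over $D_k$ has a coordinate $s_k$ such that
$s_k^{m_k}$ is a coordinate on $D_k$ centred at $p_k$. For a fixed vector
$v_k\in\Lambda$, divide $\widetilde D_k\times\C^2\times\Delta$ by the lattice
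translations and by
\begin{equation}\label{eq:finite}
 (z,\zeta,a)\longmapsto
 \bigl(g_kz,\ R_{g_k}(z)\zeta+\Omega_a(g_kz)v_k/m_k,\ a\bigr).
\end{equation}
Where $s_k\ne0$, the quotient is identified with a part of the core by
\begin{equation}\label{eq:finite-gluing}
 (z,\zeta,a)\longmapsto
 \Bigl(z,\ \zeta+\frac{\log s_k}{2\pi\ii}\,\Omega_a(z)v_k,\ a\Bigr).
\end{equation}

\emph{The cusp filling.} Write $D_0=\{|q|<\varepsilon\}$. Let $Y$ be the smooth
toric threefold of the construction, with torus coordinates $(x_1,x_2,q)$. The
character $q$ is holomorphic on $Y$, and the ray through $(0,0,1)$ gives a
chart $(\C^*)^2\times\C\subset Y$ with these coordinates. Put
$Y_\varepsilon=\{|q|<\varepsilon\}\subset Y$. Divide
$Y_\varepsilon\times\Delta$ by the action of $\lambda\in\Z^2$ that reads, on
the torus,
\begin{equation}\label{eq:cusp}
 (x,q,a)\longmapsto
 \bigl(\exp\bigl(2\pi\ii(C_0(q)\lambda+a\lambda_1e_2)\bigr)\,
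       q^{B_0\lambda}x,\ q,\ a\bigr).
\end{equation}
Here $B_0$ is an integral matrix, $C_0$ is a holomorphic matrix on $D_0$, and
the operations are componentwise. The punctured disc $D_0^*$ is the quotient of
a horodisc by $g_0=(g_1g_2)^{-1}$, and $R_{g_0}=I$. Over this horodisc the core
is attached by
\begin{equation}\label{eq:cusp-gluing}
 (z,\zeta,a)\longmapsto
 \bigl(\e^{2\pi\ii\zeta_1},\ \e^{2\pi\ii\zeta_2},\ q(z),\ a\bigr).
\end{equation}

The result is a complex manifold, and
$\pi_\Delta=\operatorname{pr}_\Delta\circ\,\mathfrak f$ is a proper submersion
with connected fibres $X_a$. The diffeomorphism of $X_a$ with $S^6$ plays no
role below.

\section{Dominability and convex approximation}\label{sec:criterion}

The notation of this section is independent of Section~\ref{sec:family}. Let
$M$ and $Z$ be as in Theorem~\ref{thm:criterion}, put $n=\dim M$, and give $M$
a complete Riemannian metric. A map is holomorphic on a compact set if it is
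holomorphic on a neighbourhood of that set. For compact sets $K\subset L$, a
map to $M$ \emph{extends approximately from $K$ to $L$} if it is a uniform
limit on $K$ of maps holomorphic on $L$.

\subsection{Sprays and gluing}

By a \emph{spray} we mean a holomorphic map $F$ from an open set in $\C^N$ to
$M$, with $n$ distinguished variables $t$, such that $\partial_tF$ is
everywhere invertible.

Any map $f$ holomorphic on a compact convex set is the restriction to $t=0$ of
a spray. Indeed, $f^*TM$ is trivial on a convex neighbourhood by Grauert's
theorem, and the graph of $f$ has a Stein neighbourhood \cite{Siu}. A frame of
$f^*TM$ extends there, by Cartan's Theorem~B, to vector fields tangent to the
factor $M$. Compose their flows for small times $t_1,\dots,t_n$.

We use Forstneri\v c's splitting lemma \cite[Theorem~4.1]{ForstnericActa} in
the following form. Suppose that $A_0$, $A_1$, $A_0\cap A_1$ and $A_0\cup A_1$
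are compact sets in $\C^N$ with bases of Stein neighbourhoods, and that
$\overline{A_0\setminus A_1}\cap\overline{A_1\setminus A_0}=\varnothing$. Let
$\phi_\nu$ be holomorphic maps converging uniformly to the identity near
$A_0\cap A_1$. Then, for large $\nu$, there are holomorphic maps $\alpha_\nu$
and $\beta_\nu$, converging uniformly to the identity on fixed neighbourhoods
of $A_0$ and $A_1$ respectively, such that $\phi_\nu\circ\alpha_\nu=\beta_\nu$
near $A_0\cap A_1$.

Single out one coordinate $z$, different from the variables $t$. For
$L\subset\C^N$ and $E\subset\C$, write $L_E=L\cap\{z\in E\}$.

\begin{lemma}\label{lem:gluing}
Let $O$ be an open neighbourhood of a compact convex set $L\subset\C^N$. Let
$V_0,V_1\subset\C$ be open sets covering $z(L)$, and let $D\subset V_0$ be
compact. Suppose that holomorphic maps
\[
 F_\nu:O_{V_0}\to M,\qquad G_\nu:O_{V_1}\to M
\]
converge locally uniformly on $O_{V_0\cap V_1}$ to the same spray, and that all
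$F_\nu$ equal one map $F$ on a fixed neighbourhood of $L_D$. Then $F$ extends
approximately from $L_D$ to $L$.
\end{lemma}

\begin{proof}
Choose a continuous function $\chi:\C\to[0,1]$ equal to $0$ on
$D\cup(z(L)\setminus V_1)$ and to $1$ on $z(L)\setminus V_0$. The sets
\[
 A_0=L_{\{\chi\le2/3\}}\subset O_{V_0},\qquad
 A_1=L_{\{\chi\ge1/3\}}\subset O_{V_1}
\]
satisfy the hypotheses of the splitting lemma, since every open subset of $\C$
is Stein. For large $\nu$, the implicit function theorem gives maps $\phi_\nu$
on a fixed neighbourhood of $A_0\cap A_1$ that change only $t$, converge to the
identity, and satisfy $F_\nu=G_\nu\circ\phi_\nu$. After splitting, the maps
$F_\nu\circ\alpha_\nu$ and $G_\nu\circ\beta_\nu$ agree near $A_0\cap A_1$. They
define maps holomorphic on $L$, which converge to $F$ on $L_D\subset A_0$.
\end{proof}

\subsection{Extension across a comb}

Let $D\subset\C$ be compact and convex, with $0\in\Int D$. Divide $\partial D$
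into closed arcs $I_i$ by finitely many points $\omega_i$, at least three in
number. For $R>1$, define the \emph{comb} $\Sigma$, its \emph{sectors} $T_i$,
and their inner boundaries $\Sigma_i$ by
\[
 \Sigma=D\cup\bigcup_i\,[1,R]\,\omega_i,\qquad
 T_i=[1,R]\,I_i,\qquad \Sigma_i=T_i\cap\Sigma.
\]
The interior of $RD$ is covered by $\Sigma$ and the disjoint open sets
$\Int T_i$. The radial retraction $\rho:\Sigma\to D$ maps $\Sigma_i$ onto
$I_i$. Since $\C\setminus\Sigma$ is connected, Mergelyan's theorem approximates
by polynomials every continuous function on $\Sigma$ that is holomorphic in
$\Int D$. This applies in particular to $\rho$.

\begin{lemma}\label{lem:comb}
Let $L\subset\C^N$ be compact and convex, let $D\subset z(L)$ be a compact
convex set with nonempty interior, and let $f$ be a spray near $L_D$. Suppose
that each slice $L_{\{\omega\}}$, $\omega\in\partial D$, has an open
neighbourhood on which $f$ is a uniform limit of entire maps. Then $f$ extends
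approximately from $L_D$ to $L$.
\end{lemma}

\begin{proof}
Write points as $(x,z)$, with $t$ among the variables $x$, and translate $z$ so
that $0\in\Int D$. By compactness there is a comb with $z(L)\subset\Int RD$
such that each $L_{I_i}$ lies in one of the given neighbourhoods. Call it
$W_i$, and let $f_{i,\nu}$ be entire maps converging to $f$ on $W_i$.

Choose points $(x_i,\omega_i)\in L$. For $\kappa>0$, let $\Psi_0$ be the
identity on $L_D$, and on the rest of $L_\Sigma$ put
\[
 \Psi_0(x,r\omega_i)=\bigl(x_i+\e^{-\kappa(r-1)}(x-x_i),\ \omega_i\bigr),
 \qquad 1\le r\le R.
\]
These values lie in any prescribed convex neighbourhood of $L_{\{\omega_i\}}$
once $\kappa$ is large. Indeed, there is $\eta>0$ such that $(x,\omega_i)$ lies
in that neighbourhood whenever $(x,r\omega_i)\in L$ and $r\le1+\eta$, and
convexity applies. For $r\ge1+\eta$, the values tend uniformly to
$(x_i,\omega_i)$. We may therefore fix $\kappa$ so that
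$\Psi_0(L_{\Sigma_i})\subset W_i$ for all $i$.

The map $\Psi_0$ has the form $(\lambda(z)x+\mu(z),\rho(z))$, with $\lambda$
nowhere zero. Approximating $\lambda,\mu,\rho$ on $\Sigma$ gives a polynomial
map $\Psi$ such that $\Psi(L_{\Sigma_i})\subset W_i$ and such that
$F=f\circ\Psi$ is a spray near $L_\Sigma$, as close to $f$ on $L_D$ as we wish.
It suffices to extend $F$ approximately.

Take neighbourhoods $O\supset L$ and $V_0\supset\Sigma$ so small that $F$ is a
spray on $O_{V_0}$ and $\Psi(O_{V_0\cap T_i})\subset W_i$. Apply
Lemma~\ref{lem:gluing} with $V_1=\bigcup_i\Int T_i$, with $F_\nu=F$, and with
$G_\nu=f_{i,\nu}\circ\Psi$ over $\Int T_i$.
\end{proof}

\subsection{The shear induction}

In the next proposition it is essential that $\Pi$ depends neither on $Q$ nor
on the accuracy of approximation. All polydiscs have positive radii, and a
polydisc in $\C^0$ is a point.

\begin{proposition}\label{prop:shear}
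Let $P\subset\C^m$ be a closed polydisc and $D\subset\C$ a closed disc. Let $f$
be holomorphic on $P\times D\times\{0\}\subset\C^m\times\C\times\C^k$, with
$f(P\times D\times\{0\})\not\subset Z$. There is a closed polydisc
$\Pi\subset\C^k$ about $0$ such that $f$ is holomorphic on
$P\times D\times\Pi$ and extends approximately from this set to
$P\times Q\times\Pi$ for every closed disc $Q\supset D$.
\end{proposition}

\begin{proof}
Denote the last two variables by $z\in D$ and $w\in\C^k$, and centre $D$ at
$0$. By adjoining variables $t$ to $w$, which are set equal to zero at the end,
we may assume that $f$ is a spray. For some $p\in P$, the set of $z$ with
$f(p,z,0)\in Z$ is discrete near $D$. After a slight enlargement of $D$ we thus
have
\begin{equation}\label{eq:generic}
 f(p,\omega,0)\notin Z\qquad\text{for all }\omega\in\partial D.
\end{equation}
We argue by induction on $m$, for all $k$ at once.

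Let $m=0$. By \eqref{eq:generic} and dominability, near each point $(\omega,0)$
we can write $f=\Phi\circ h$, with $\Phi:\C^n\to M$ entire and $h$ holomorphic.
Replacing $h$ by its Taylor polynomials shows that $f$ is a uniform limit of
entire maps near $(\omega,0)$. By compactness of $\partial D$, there is a
polydisc $\Pi$ for which each $\{\omega\}\times\Pi$ lies in one of these
neighbourhoods. Lemma~\ref{lem:comb}, with $L=Q\times\Pi$, proves this case.

Now let $m\ge1$. Write the points of $P$ as $(x,y)$, with $x\in\C^{m-1}$ and
$|y|\le1$. Choose a slightly larger closed polydisc $P'$ in the variables $x$,
and a disc $E=\{|u|\le1+2\epsilon\}$ with $0<\epsilon<1/2$, such that $f$ is a
spray near $P'\times E\times D\times\{0\}$.

\emph{Step 1: the slope as a parameter.}
For $\omega\in\partial D$, put
\[
 H(x,u,w,s,c)=f(x,\ u,\ \omega+s+cu,\ w).
\]
By \eqref{eq:generic}, the induction hypothesis applies to $H$ on
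$P'\times E\times\{0\}$, with $u$ as the disc variable and $(w,s,c)$ as the
small parameters. It gives $\sigma>0$ and a polydisc $\Pi_\omega$ such that $H$
extends approximately from
\begin{equation}\label{eq:H-domain}
 P'\times E\times\Pi_\omega\times\{|s|\le2\sigma\}\times\{|c|\le\sigma\}
\end{equation}
to the same product with $E$ replaced by any larger disc.

Finitely many of the discs $\{|z-\omega|<\epsilon\sigma\}$ cover $\partial D$.
Divide $\partial D$ into arcs $I_i$, each contained in one of them. Choose
$\Pi$ in the interior of the finitely many $\Pi_\omega$ involved, and so small
that $f$ is a spray near $P\times D\times\Pi$. No choice so far involves $Q$.

\emph{Step 2: the map on the comb.}
Given $Q$, complete these arcs to a comb with $Q\subset\Int RD$. Let $\psi$ be
a polynomial close to $\rho$ on $\Sigma$. Then
\[
 F(x,y,z,w)=f(x,y,\psi(z),w)
\]
is a spray near $P\times\Sigma\times\Pi$, as close to $f$ on
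$P\times D\times\Pi$ as we wish. It suffices to extend $F$ approximately to
$L=P\times Q\times\Pi$.

\emph{Step 3: filling a sector.}
Fix $i$, and let $\omega,\sigma,H$ be the data of the disc chosen to contain
$I_i$. If $\psi$ is close enough to $\rho$, the polynomial
\[
 \theta=(\omega-\psi)/\sigma
\]
satisfies $|\theta|<\epsilon$ on $\Sigma_i$. Identify $T_i$ homeomorphically
with a rectangle so that $\Sigma_i$ corresponds to three of its sides, and let
$d:T_i\to[0,\infty)$ be the distance to those sides in the rectangle. For small
$\delta>0$ we have $|\theta|<\epsilon$ on $\{d\le3\delta\}$, and the sets
$\{d\le\delta\}$ and $\{2\delta\le d\le3\delta\}$ are disjoint U-shaped closed
topological discs. Their union has connected complement in $\C$. By Runge's
theorem there are polynomials $\theta_\nu$ with
\[
 \theta_\nu\to0\ \text{ on }\{d\le\delta\},\qquad
 \theta_\nu\to\theta\ \text{ on }\{2\delta\le d\le3\delta\},
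\]
uniformly. Next choose $H_\nu$ within $1/\nu$ of $H$ on \eqref{eq:H-domain} and
holomorphic on the product in which $E$ is replaced by
$\{|u|\le2+\max_{T_i}|\theta_\nu|\}$. For $x\in\Int P'$, $|y|<1+\epsilon$,
$z\in\Int T_i$ and $w\in\Int\Pi_\omega$, put
\begin{align*}
 G_\nu&=H_\nu\bigl(x,\ y+\theta_\nu(z),\ w,\ -\sigma(y+\theta(z)),\ \sigma\bigr)
   &&\text{where }d(z)<3\delta,\\
 F_\nu&=H_\nu\bigl(x,\ y+\theta_\nu(z),\ w,\ 0,\ 0\bigr)
   &&\text{where }d(z)>2\delta.
\end{align*}
The first formula makes sense because $|y+\theta|<1+2\epsilon<2$. The
definition of $H$ gives
\begin{equation}\label{eq:shear}
 H\bigl(x,\ y+r,\ w,\ -\sigma(y+\theta),\ \sigma\bigr)
 =f\bigl(x,\ y+r,\ \omega+\sigma(r-\theta),\ w\bigr),\qquad |r|<\epsilon.
\end{equation}
On both U-shaped sets, $y+\theta_\nu\in E$ for large $\nu$. Taking $r=0$ in
\eqref{eq:shear} shows that $G_\nu\to F$ where $d<\delta$. Taking $r=\theta$
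shows that, where $2\delta<d<3\delta$, both $G_\nu$ and $F_\nu$ converge to the
spray $f(x,y+\theta(z),\omega,w)$.

\emph{Step 4: gluing.}
Do this in every sector, with a common $\delta$. Choose neighbourhoods
$O\supset L$ and $V\supset\Sigma$ so small that the formulas above apply in
$O$, that $F$ is a spray on $O_V$, and that $V\cap T_i\subset\{d<\delta\}$ for
every $i$. Put $F_\nu=F$ over $V$, and set
\[
 V_0=V\cup\bigcup_i\bigl(\Int T_i\cap\{d>2\delta\}\bigr),\qquad
 V_1=\bigcup_i\bigl(\Int T_i\cap\{d<3\delta\}\bigr).
\]
These open sets cover $Q$. By Step~3, the maps $F_\nu$ and $G_\nu$ converge to
the same spray over $V_0\cap V_1$. Lemma~\ref{lem:gluing} completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We prove by induction on $m$ that a map $f$ holomorphic on $K\times\Pi$ is a
uniform limit of entire maps, whenever $K\subset\C^m$ is compact and convex and
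$\Pi$ is a closed polydisc of any dimension. The case in which $\Pi$ is a point
is the theorem.

Let $m=0$. Since $Z$ is nowhere dense, a small displacement in a spray arranges
that $f(\Pi)\not\subset Z$. This condition persists under close approximation.
Applying Proposition~\ref{prop:shear} with $k=0$ to each variable in turn, we
extend $f$ approximately to any larger polydisc. Repeating this along an
exhaustion, with summable errors, gives entire approximants because the metric
is complete.

Let $m\ge1$. We may enlarge $K$ to a polytope with nonempty interior. It is
then the intersection of a large polydisc with finitely many real half-spaces.
In view of the case $m=0$, it is enough to remove these half-spaces one at a
time. So suppose that $K=L\cap\{\operatorname{Re}z\le0\}$ has nonempty
interior, where $L\subset\C^m$ is compact and convex and $z$ is an affine
coordinate. We must extend $f$ approximately from $K\times\Pi$ to
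$L\times\Pi$.

Adjoining variables to $\Pi$, we may assume that $f$ is a spray. With $D=z(K)$
we have $K\times\Pi=(L\times\Pi)_D$. The slice of this set over
$\omega\in\partial D$ has a neighbourhood $K'\times\Pi'$ in the domain of $f$,
where $K'\subset\C^{m-1}$ is compact and convex and $\Pi'$ is a closed polydisc
in $z$ and the variables of $\Pi$. By induction, $f$ is a uniform limit of
entire maps on $K'\times\Pi'$. Lemma~\ref{lem:comb} gives the required
extension.
\end{proof}

\section{Exponential maps and Oka maps}\label{sec:oka}

We return to the notation of Section~\ref{sec:family}. Put
$B^*=B\setminus\{p_1,p_2\}$. This curve contains the cusp and is biholomorphic
to $\C^*$.

\begin{lemma}\label{lem:exp}
For every $a\in\cA$ there is a local biholomorphism
$\operatorname{Exp}:B^*\times\C^2\to X_a$ over $B$ whose image contains
$f_a^{-1}(B^\circ)$.
\end{lemma}

\begin{proof}
The quotient of $U^\circ\times\C^2$ by $(z,\zeta)\mapsto(gz,R_g(z)\zeta)$ is a
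vector bundle over $B^\circ$. Division by the periods maps it locally
biholomorphically onto $f_a^{-1}(B^\circ)$. Since $R_{g_0}=I$, the coordinates
$(q,\zeta)$ trivialize the bundle over $D_0^*$, and we use them to extend it to
$B^*$. By \eqref{eq:cusp-gluing}, our map is induced over $D_0^*$ by
\[
 (q,\zeta)\longmapsto(\e^{2\pi\ii\zeta_1},\e^{2\pi\ii\zeta_2},q)
 \in(\C^*)^2\times D_0\subset Y_\varepsilon.
\]
This formula remains locally biholomorphic at $q=0$. Finally, every holomorphic
vector bundle on a noncompact Riemann surface is trivial
\cite[Section~30]{Forster}.
\end{proof}

For $j=1,2$, set
$\cU_j=\fX_\Delta\setminus\mathfrak f^{-1}(\{p_j\}\times\Delta)$, and fix
$a_*\in\Delta$. The next lemma is a version of \cite[Lemma~3.1]{DGKX} with a
direct proof.

\begin{lemma}\label{lem:product}
The universal cover of $\cU_j$ is biholomorphic over $\Delta$ to
$N_j\times\Delta$, where $N_j$ is a connected covering space of
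$X_{a_*}\setminus S_{j,a_*}$.
\end{lemma}

\begin{proof}
Each piece in Section~\ref{sec:family} is the quotient of a product with
$\Delta$, and this product carries the field $\partial_a$. It also carries a
complete vector field $\xi$ that preserves $b$ and $a$. On the core and the
finite fillings take $\xi=\partial_{\zeta_2}$. On $Y_\varepsilon$ take
$\xi=2\pi\ii\,x_2\partial_{x_2}$, which generates a subgroup of the torus.

All the maps \eqref{eq:core}--\eqref{eq:cusp-gluing} preserve $\xi$. By
\eqref{eq:period}, each carries $\partial_a$ to $\partial_a+c\,\xi$. For
\eqref{eq:core}, \eqref{eq:finite}, \eqref{eq:cusp} and \eqref{eq:cusp-gluing},
the coefficient $c$ is the constant $\gamma(\lambda)$, $\gamma(v_k)/m_k$,
$\lambda_1$ and $0$, respectively. For \eqref{eq:finite-gluing} it is
$\gamma(v_k)\log s_k/(2\pi\ii)$.

A function on the base absorbs this logarithm. Let $\{j,k\}=\{1,2\}$ and put
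\[
 \ell=\frac{\gamma(v_k)}{2\pi\ii\,m_k}\log\frac{b-p_k}{b-p_j},\qquad
 \ell_k=\frac{\gamma(v_k)}{2\pi\ii\,m_k}
        \log\frac{b-p_k}{(b-p_j)\,s_k^{m_k}}.
\]
The branches of $\ell$ are holomorphic on $B^*$, including at $\infty$, and
differ by constants. The function $\ell_k$ is the logarithm of a unit, up to a
constant factor, so it has a holomorphic branch on $D_k$. Moreover,
$\ell=\ell_k+\gamma(v_k)\log s_k/(2\pi\ii)$ up to constants. Consider the local
fields
\[
 \partial_a+(\ell+c)\xi\ \text{ on the core and the cusp filling},\qquad
 \partial_a+(\ell_k+c)\xi\ \text{ over }D_k,
\]
with $c\in\C$. By the transformation rules above, any two of their images in
$\cU_j$ differ locally by a constant multiple of $\xi$. Their germs therefore
form a covering space of $\cU_j$. Continuing one germ gives a single-valued
holomorphic vector field $v$ on the universal cover, and $v$ projects to
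$\partial_a$ on $\Delta$.

Over a small disc in $B$, each of these local fields reads
$\partial_a+h(b)\xi$ on the corresponding product with $\Delta$, where $h$ is
holomorphic. Its integral curve through $(p,a_0)$ is
\[
 a\longmapsto\bigl(\exp\bigl((a-a_0)\,h(b(p))\,\xi\bigr)(p),\ a\bigr),
\]
which is defined on all of $\Delta$. Lifting such curves shows that every
integral curve of $v$ is defined over the whole disc $\Delta$. The flow of $v$
thus identifies the universal cover with $N_j\times\Delta$, where $N_j$ is its
fibre over $a_*$. This fibre is connected because the product is.
\end{proof}

We need two theorems of Kusakabe. Call a holomorphic submersion $\pi:E\to S$
\emph{convexly elliptic} if each map $f$ to $E$ that is holomorphic on a
compact convex set $K$ admits a holomorphic map $F:V\times\C^N\to E$, with $V$
a neighbourhood of $K$, having the following properties for $x\in V$: one has
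$F(x,0)=f(x)$, and $F(x,\cdot)$ maps into the fibre through $f(x)$,
submersively at $0$.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item Convexly elliptic submersions have POPAI
\cite[Theorem~1.3]{KusakabeMaps}. When $S$ is a point, convex ellipticity is
equivalent to the Oka property of $E$ \cite{KusakabeLocalization}.
\item If $E$ is covered by complements of closed analytic subsets on which
$\pi$ has POPAI, then $\pi$ has POPAI \cite[Corollary~5.13]{KusakabeMaps}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose $\operatorname{Exp}$ with the universal covering $\C\to B^*$ in the
first variable. This gives a local biholomorphism
\[
 \C^3\longrightarrow X_a\setminus(S_{1,a}\cup S_{2,a})
\]
whose image contains all points outside the three special fibres. Each of the
connected manifolds $X_a$, $X_a\setminus S_{1,a}$ and $X_a\setminus S_{2,a}$ is
therefore dominable outside a proper closed analytic subset. All three are Oka
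by Theorem~\ref{thm:criterion}.

A covering space of an Oka manifold is Oka
\cite[Proposition~5.6.3]{ForstnericBook}, so $N_j$ is Oka. A holomorphic map
$f$ from a convex open set to $\cU_j$ lifts to a map $(f',\pi_\Delta\circ f)$
into $N_j\times\Delta$. Apply convex ellipticity of $N_j$ to $f'$, keep the
second component fixed, and project to $\cU_j$. This shows that
$\pi_\Delta|_{\cU_j}$ is convexly elliptic, so it has POPAI by (K1). Since
$\fX_\Delta=\cU_1\cup\cU_2$, (K2) gives POPAI for $\pi_\Delta$. A proper
submersion is a smooth fibre bundle by Ehresmann's theorem, and in particular a
Serre fibration. Thus $\pi_\Delta$ is an Oka map.
\end{proof}

\section{Point and curve modifications}\label{sec:modifications}

To avoid the centre $C$, we collapse the exponential map over the finitely many
fibres that meet it.

\begin{proof}[Proof of Theorem~\ref{thm:modifications}]
Let $A=f_a(C)\cap B^*$, a finite set. For $b\in A$, the map
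$\operatorname{Exp}(b,\cdot)$ is an immersion of $\C^2$, so the preimage of $C$
under it is a proper analytic subset. Choose $\zeta_0\in\C^2$ outside these
finitely many subsets, and a holomorphic function $h$ on $B^*$ with zero set
$A$. The map
\[
 (b,\zeta)\longmapsto\operatorname{Exp}\bigl(b,\ \zeta_0+h(b)\zeta\bigr)
\]
omits $C$. Over $B^\circ\setminus A$ it is still a surjective local
biholomorphism. Passing to the universal cover of $B^*$, we see that
$X_a\setminus C$ is dominable outside the fibres over $A\cup\{p_0,p_1,p_2\}$.
If $C$ is smooth, then $\Bl_CX_a$ contains $X_a\setminus C$ as an open subset
and is dominable outside the preimages of the same fibres.
Theorem~\ref{thm:criterion} applies to both manifolds.
\end{proof}

\end{document}
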